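\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Square presentations of canonical modules]{Lengths of Endomorphism Rings and\\ Square Presentations of Canonical Modules}
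\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a noncyclic module over an Artinian local ring $R$, presented by a square matrix of determinant zero. We prove that $\End_R(M)$ has greater length than $R$ whenever the matrix admits a suitable one-parameter deformation. This settles new cases of the question of Jorgensen and Leuschke, whether the canonical module of a non-Gorenstein Cohen--Macaulay ring has more relations than generators. The ring is not assumed to be generically Gorenstein. The general question is not settled here.
\end{abstract}

\section{Introduction}

Let $R$ be a Cohen--Macaulay local ring with canonical module $\omega$, and write $\beta_i(\omega)$ for its Betti numbers. The number $\beta_0(\omega)$ is the type of $R$. Jorgensen and Leuschke \cite[Question 2.6]{JL} asked the following.

\begin{Question}
If $\beta_1(\omega)\le\beta_0(\omega)$, must $R$ be Gorenstein?
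\end{Question}

They gave a positive answer in codimension two, and Avramov \cite{Av} gave one in codimension at most three. Further cases appear in \cite{CSV,He,LM}. The closest earlier result is due to Kimura \cite[Theorem 7.1]{Ki}, who proved that the answer is positive for all generically Gorenstein rings. His proof studies a square presentation matrix of $\omega$ together with its adjugate over a ring of dimension one.

The question reduces to Artinian rings, and Kimura's theorem covers those Artinian rings that deform to generically Gorenstein ones. We also work with the adjugate in dimension one, but we keep the ring fixed and deform the matrix. Write $I_s(B)$ for the ideal of $s\times s$ minors of a matrix $B$, and $\ell$ for length. Our main result is the following; see Theorem \ref{main}.

\begin{Theorem}
Let $(R,\m)$ be an Artinian local ring and $A$ an $r\times r$ matrix over $R$ whose cokernel $M$ is not cyclic. Suppose there is a matrix $B$ over $R[[t]]$ with $B(0)=A$ such that
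\[
I_{r-1}(B)\not\subseteq\m R[[t]]\qquad\text{and}\qquad \det B\in t\,I_{r-1}(B).
\]
Then $\ell(\End_R(M))>\ell(R)$.
\end{Theorem}

Since $\End_R(\omega)=R$, no such matrix presents the canonical module. Section \ref{examples} constructs the deformation $B$ in several situations, and Section \ref{canonical} draws the consequences. For example, Theorem \ref{three} and Corollary \ref{graded} give:

\begin{Theorem}
Let $R$ be a Cohen--Macaulay ring of type three with canonical module $\omega$. Then $\beta_1(\omega)>\beta_0(\omega)$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $R$ is local, and some minimal relation of $\omega$ involves at most two members of a minimal generating set.
\item $R$ is positively graded over a field, the generators of $\omega$ have one degree, its minimal relations have one degree, and $\Fitt_1(\omega)$ is generated by at most seven elements.
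\item $R$ is standard graded of codimension at most four, and $\omega$ is linearly presented.
\end{enumerate}
\end{Theorem}

In arbitrary type we show that a noncyclic canonical module is never presented by a triangular square matrix, or by a square matrix that lifts to a singular matrix over a power series ring over a field; see Theorem \ref{anytype}.

These results fall short of a full answer, even in type three. Section \ref{remains} shows that the full question is equivalent to a statement about endomorphism rings of modules with square presentations.

\section{Cofactors}\label{cofactors}

All rings other than matrix and endomorphism rings are commutative and Noetherian. Throughout, $r\ge2$. Let $P$ be a ring and $B\in\Mat_r(P)$. Set
\[
G(B):=\Mat_r(P)\big/\{BX-YB : X,Y\in\Mat_r(P),\ \tr X=\tr Y\}.
\]
The pairs $(X,Y)$ with equal traces form the kernel of a split surjection of free modules. Hence $G(B)$ commutes with base change.

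As $\tr(\adj(B)(BX-YB))=\det(B)(\tr X-\tr Y)$, there is a well-defined map
\[
\tau_B\colon G(B)\longrightarrow P,\qquad [Z]\longmapsto\tr(\adj(B)Z).
\]
Its image is $I_{r-1}(B)$. Let $e_{11}$ be the matrix unit in position $(1,1)$, and set
\[
\zeta_B:=[Be_{11}]\in G(B),\qquad\text{so that}\qquad\tau_B(\zeta_B)=\det B .
\]

\begin{lemma}\label{endlength}
Let $R$ be an Artinian ring, $A\in\Mat_r(R)$ and $M=\coker A$. Then
\[
\ell(\End_R(M))=\ell\bigl(G(A)/R\zeta_A\bigr).
\]
\end{lemma}

\begin{proof}
In $G(A)$ one has $[XA]=[AX]=\tr(X)\zeta_A$ for every matrix $X$. Therefore
\[
G(A)/R\zeta_A=\Mat_r(R)\big/\bigl(A\Mat_r(R)+\Mat_r(R)A\bigr).
\]
Identify $\Hom_R(R^r,M)$ with $\Mat_r(R)/A\Mat_r(R)$. Right multiplication by $A$ is an endomorphism of this module of finite length. Its kernel is $\End_R(M)$ and its cokernel is the module displayed above. The kernel and cokernel have equal length.
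\end{proof}

We use the following known results.

\begin{remark}\label{GN}
Let $S$ be a ring and $X\in\Mat_r(S)$, and suppose that $I=I_{r-1}(X)$ is a proper ideal of grade at least four. This bound on the grade holds for a matrix of indeterminates and persists under flat extension. Gulliksen and Neg{\aa}rd \cite{GN} constructed a free resolution of $S/I$ of length four; see also \cite[Section 2.D]{BV}. Thus $S/I$ is perfect of grade four. The first two maps of their resolution show that $\tau_X\colon G(X)\to I$ is an isomorphism.
\end{remark}

\begin{remark}\label{euler}
Let $S$ be a power series ring over a field or over a complete unramified discrete valuation ring. Let $D$ and $P$ be nonzero finitely generated $S$-modules such that $D\otimes_SP$ has finite length. Put $h_i=\ell(\Tor_i^S(D,P))$.
\begin{enumerate}[label=(\roman*)]
\item If $\dim D+\dim P<\dim S$, then $\sum_{i\ge0}(-1)^ih_i=0$; see Serre \cite[Chapter V]{Se}.
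\item One has $\sum_{i\ge2}(-1)^ih_i\ge0$, with equality only if $h_i=0$ for all $i\ge2$; see Lichtenbaum \cite{Li}.
\item The largest $i$ with $h_i\ne0$ is $\pd_SD-\depth P$; see Auslander \cite[Theorem 1.2]{Au}.
\end{enumerate}
\end{remark}

\begin{proposition}\label{notcyclic}
Let $P$ be a complete Cohen--Macaulay local ring of dimension one. Let $B\in\Mat_r(P)$ be such that $I_{r-1}(B)$ is primary to the maximal ideal. Then $\ker\tau_B$ cannot be generated by one element.
\end{proposition}

\begin{proof}
By Cohen's theorem, $P$ is a quotient of a ring $S_0$ of the form in Remark \ref{euler}. Lift $B$ to a matrix $\widetilde B$ over $S_0$, and set
\[
S=S_0[[x_{ij}:1\le i,j\le r]],\qquad X=\widetilde B+(x_{ij}),\qquad I=I_{r-1}(X),\qquad D=S/I.
\]
Map $S$ onto $P$ by sending each $x_{ij}$ to zero. Then $X$ maps to $B$, so $I$ is a proper ideal. The entries of $X$ are indeterminates generating $S_0[x_{ij}]$ over $S_0$, and $S$ is flat over this polynomial ring. By Remark \ref{GN}, the module $D$ is perfect of grade four and $I\otimes_SP\cong G(B)$. Consequently
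\[
\Tor_0^S(D,P)=P/I_{r-1}(B)\qquad\text{and}\qquad\Tor_1^S(D,P)\cong\ker\tau_B .
\]

We have $\dim D+\dim P=\dim S-3$ and $\pd_SD-\depth P=3$. By Remark \ref{euler}, we get $h_3\neq0$ and
\[
h_1-h_0=h_2-h_3>0.
\]
On the other hand, $I$ annihilates $\Tor_1^S(D,P)$. If this module were generated by one element, it would be a quotient of $P/I_{r-1}(B)$, giving $h_1\le h_0$.
\end{proof}

\section{Lengths of Endomorphism Rings}

In this section and the next, $(R,\m)$ is an Artinian local ring.

\begin{definition}\label{movable}
A matrix $A\in\Mat_r(R)$ is \emph{movable} if there is a matrix $B\in\Mat_r(R[[t]])$ with $B(0)=A$ such that
\begin{enumerate}[label=(\roman*)]
\item $I_{r-1}(B)\not\subseteq\m R[[t]]$;
\item $\det B\in t\,I_{r-1}(B)$.
\end{enumerate}
\end{definition}

A movable matrix has determinant zero. Movability is preserved under multiplication on either side by an invertible matrix. Note that $B$ itself is not required to have determinant zero.

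\begin{theorem}\label{main}
If $A$ is movable and $M=\coker A$ is not cyclic, then
\[
\ell(\End_R(M))>\ell(R).
\]
\end{theorem}

\begin{proof}
The ring $P=R[[t]]$ is complete and Cohen--Macaulay of dimension one, and $\m P$ is its only minimal prime. Choose $B$ as in Definition \ref{movable} and put $J=I_{r-1}(B)$. Since $M$ is not cyclic, $I_{r-1}(A)\ne R$, and so $J\ne P$. By condition (i), the ideal $J$ is primary to the maximal ideal of $P$.

By condition (ii), there is an element $\eta\in G(B)$ with $\det B=t\,\tau_B(\eta)$. Then $\xi:=\zeta_B-t\eta$ lies in $\ker\tau_B$. Set
\[
N=G(B)/P\xi\qquad\text{and}\qquad K=(\ker\tau_B)/P\xi .
\]
There is an exact sequence $0\to K\to N\to J\to0$, and $K\ne0$ by Proposition \ref{notcyclic}. As $t$ is a nonzerodivisor on $J$, the sequence
\[
0\longrightarrow K/tK\longrightarrow N/tN\longrightarrow J/tJ\longrightarrow0
\]
is exact.

Modulo $t$, the element $\xi$ becomes $\zeta_A$, so $N/tN\cong G(A)/R\zeta_A$. By Lemma \ref{endlength}, this module has length $\ell(\End_R(M))$. Since $P/J$ has finite length and $t$ is a nonzerodivisor on $P$, one has $\ell(J/tJ)=\ell(P/tP)=\ell(R)$. Therefore
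\[
\ell(\End_R(M))=\ell(R)+\ell(K/tK).
\]
The last term is positive by Nakayama's lemma.
\end{proof}

\section{Movable Matrices}\label{examples}

We start with deformations that are linear in $t$.

\begin{lemma}\label{pencil}
Let $A,E\in\Mat_r(R)$ with $I_{r-1}(E)=R$. Then $B=A+tE$ satisfies condition \emph{(i)} of Definition \ref{movable}. It satisfies condition \emph{(ii)} if $\det B=ct^j$ for some $c\in R$ and some positive integer $j$ that is invertible in $R$.
\end{lemma}

\begin{proof}
Some $(r-1)$-minor of $E$ is a unit. It is the coefficient of $t^{r-1}$ in the corresponding minor of $B$, which proves (i). The derivative of $\det B$ with respect to $t$ is $\tr(\adj(B)E)$, and this lies in $I_{r-1}(B)$. Thus $ct^{j-1}\in I_{r-1}(B)$, which proves (ii).
\end{proof}

\begin{proposition}\label{shapes}
Let $A\in\Mat_r(R)$ with $\det A=0$. Then $A$ is movable in each of the following cases:
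\begin{enumerate}[label=(\roman*)]
\item $A$ is triangular;
\item $A$ has characteristic polynomial $t^r$, and $r$ is invertible in $R$;
\item $r=2$;
\item $r=3$ and some entry of $A$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{pencil}.

(i): We may assume $A$ is upper triangular. Let $E$ have ones on the superdiagonal and zeros elsewhere. Then $\det(A+tE)=\det A=0$.

(ii): Take $E$ to be the identity. Then $\det(A+tE)=t^r$.

(iii): Take $E=\diag(1,0)$. Then $\det(A+tE)=a_{22}t$.

(iv): After permuting rows and columns, $a_{33}=0$. Take $E=\diag(1,1,0)$. The constant term of $\det(A+tE)$ is $\det A=0$, and the coefficient of $t^2$ is $a_{33}=0$. So $\det(A+tE)=ct$ for some $c\in R$.
\end{proof}

Each entry of a $3\times3$ matrix lies in exactly four $2\times2$ submatrices. We call their determinants the \emph{minors through} that entry.

\begin{proposition}\label{minors}
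Let $A\in\Mat_3(R)$ with $\det A=0$. Suppose the four minors through some entry satisfy a linear relation in which at least one coefficient is a unit. Then $A$ is movable.
\end{proposition}

\begin{proof}
We may assume the entry is $a=a_{33}$. The minors through it are the entries of the $2\times2$ matrix $W=(w_{ij})$, where
\[
w_{ij}=a_{ij}a-a_{i3}a_{3j}\qquad(1\le i,j\le2).
\]
By hypothesis, $\tr(\Psi W)=0$ for some $\Psi\in\Mat_2(R)$ that has a unit entry.

For $U,V\in\mathrm{GL}_2(R)$, replacing $A$ by $\diag(U,1)\,A\,\diag(V,1)$ replaces $W$ by $UWV$ and $\Psi$ by $V^{-1}\Psi U^{-1}$. The matrix $\Psi$ is equivalent to $\diag(1,c)$ for some $c\in R$, and hence to
\[
\begin{pmatrix}1&0\\0&c\end{pmatrix}\begin{pmatrix}1&1\\1&0\end{pmatrix}=\begin{pmatrix}1&1\\c&0\end{pmatrix}.
\]
We may therefore assume $\tr\Psi=1$.

Set $B=A+t\diag(1,1,0)$ and $J=I_2(B)$. Condition (i) of Definition \ref{movable} holds by Lemma \ref{pencil}. The minors of $B$ through its $(3,3)$ entry are the entries of $W+ta\,\mathrm{Id}_2$. Hence $J$ contains
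\[
\tr\bigl(\Psi(W+ta\,\mathrm{Id}_2)\bigr)=ta,
\]
and so it also contains $w_{11}$ and $w_{22}$. Expanding the determinant gives
\[
\det B=\det A+t(w_{11}+w_{22})+t^2a=t(w_{11}+w_{22}+ta)\in tJ.\qedhere
\]
\end{proof}

The last construction uses a deformation that need not be linear.

\begin{proposition}\label{lift}
Suppose $R$ is a quotient of $Q=k[[x_1,\dots,x_n]]$, where $k$ is a field. If $A\in\Mat_r(R)$ lifts to a matrix $\widetilde A\in\Mat_r(Q)$ with $\det\widetilde A=0$, then $A$ is movable.
\end{proposition}

\begin{proof}
Let $\rho\le r-1$ be the rank of $\widetilde A$ over the fraction field of $Q$. After permuting rows and columns, its leading principal $\rho$-minor $\delta$ is nonzero; here $\delta=1$ if $\rho=0$. Let $E$ be the diagonal matrix with ones in positions $\rho+1,\dots,r-1$ and zeros elsewhere.

The matrix $\widetilde A+tE$ has rank at most $r-1$, so its determinant is zero. The Schur complement of the leading $\rho\times\rho$ block of $\widetilde A$ vanishes. Hence the leading principal $(r-1)$-minor of $\widetilde A+tE$ is $\delta\,t^{r-1-\rho}$.

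Choose positive integer weights $d_1,\dots,d_n$ for which exactly one monomial of $\delta$ has least weight. This is possible because only finitely many monomials of $\delta$ are minimal under divisibility. Then $\delta(t^{d_1},\dots,t^{d_n})\ne0$ in $k[[t]]$.

Let $\bar x_i$ be the image of $x_i$ in $R$, and define a local $k$-algebra homomorphism
\[
\varphi\colon Q\longrightarrow R[[t]],\qquad x_i\longmapsto\bar x_i+t^{d_i}.
\]
Put $B=\varphi(\widetilde A)+tE$. Then $B(0)=A$ and $\det B=0$. Modulo $\m R[[t]]$, the leading principal $(r-1)$-minor of $B$ equals $\delta(t^{d_1},\dots,t^{d_n})\,t^{r-1-\rho}$, which is nonzero.
\end{proof}

\section{Canonical Modules}\label{canonical}

In this section $R$ is a Cohen--Macaulay local ring with canonical module $\omega$. For the standard properties of $\omega$, see \cite[Section 3.3]{BH}. Statements about positively graded algebras over a field are reduced to this setting by completing at the homogeneous maximal ideal.

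\begin{proposition}\label{reduction}
Suppose $R$ is not Gorenstein and $\beta_1(\omega)\le\beta_0(\omega)$. Let $A$ be a minimal presentation matrix of $\omega$. Then $A$ is square and $\det A=0$. Moreover, for every parameter ideal $\mathfrak q$, the image of $A$ over $R/\mathfrak q$ is not movable.
\end{proposition}

\begin{proof}
Put $r=\beta_0(\omega)\ge2$ and $\bar R=R/\mathfrak q$. The module $\bar\omega=\omega/\mathfrak q\omega$ is the canonical module of $\bar R$, and it has the same Betti numbers as $\omega$. It has length $\ell(\bar R)$, so its first syzygy has length $(r-1)\ell(\bar R)$. This syzygy is annihilated by the socle of $\bar R$ and is therefore not free. It follows that it needs at least $r$ generators. Thus $A$ is square.

The element $\det A$ annihilates the faithful module $\omega$, so it is zero. Finally, $\bar\omega$ is not cyclic and $\End_{\bar R}(\bar\omega)\cong\bar R$. The last assertion now follows from Theorem \ref{main}.
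\end{proof}

\begin{theorem}\label{anytype}
Suppose $\omega$ is minimally presented by an $r\times r$ matrix $A$ with $r\ge2$. Then:
\begin{enumerate}[label=(\roman*)]
\item $r\ge3$, and $A$ is not triangular;
\item if $r$ is invertible in $R$, the characteristic polynomial of $A$ is not $t^r$;
\item if $R$ is a quotient of a power series ring $Q$ over a field, every lift of $A$ to $Q$ has nonzero determinant.
\end{enumerate}
\end{theorem}

\begin{proof}
Each excluded property passes to $R/\mathfrak q$. Combine Proposition \ref{reduction} with Propositions \ref{shapes} and \ref{lift}.
\end{proof}

\begin{corollary}
Let $R=k[x_1,\dots,x_n]/J$ be a standard graded Cohen--Macaulay ring of type $r\ge2$. If $\omega$ is linearly presented and $J$ contains no nonzero form of degree $r$, then $\beta_1(\omega)>\beta_0(\omega)$.
\end{corollary}

\begin{proof}
Otherwise $\omega$ is presented by an $r\times r$ matrix of linear forms. A linear lift of this matrix has determinant in $J_r=0$. This contradicts Theorem \ref{anytype}(iii).
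\end{proof}

We turn to rings of type three.

\begin{theorem}\label{three}
Suppose $R$ has type three and $\beta_1(\omega)\le3$. Then every minimal presentation matrix of $\omega$ is a $3\times3$ matrix with the following properties:
\begin{enumerate}[label=(\roman*)]
\item none of its entries is zero;
\item the four minors through any entry generate an ideal that needs four generators.
\end{enumerate}
In particular, a ring of type three satisfies $\beta_1(\omega)>\beta_0(\omega)$ if some minimal relation of $\omega$ involves at most two members of a minimal generating set.
\end{theorem}

\begin{proof}
If (ii) fails, then the four minors satisfy a relation with a unit coefficient. Such a relation persists modulo a parameter ideal, as does a zero entry. So Propositions \ref{shapes}(iv) and \ref{minors} contradict Proposition \ref{reduction} if either property fails.

For the last statement, extend the given relation to a minimal generating set of the first syzygy. The resulting presentation matrix has a zero entry.
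\end{proof}

\begin{corollary}\label{graded}
Let $R$ be a positively graded Cohen--Macaulay algebra of type three over a field $k$. Suppose that the generators of $\omega$ have one degree and that its minimal relations have one degree. Then $\beta_1(\omega)>\beta_0(\omega)$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\Fitt_1(\omega)$ is generated by at most seven elements;
\item $\Fitt_2(\omega)$ is generated by at most four elements;
\item $R$ is standard graded of codimension at most four, and $\omega$ is linearly presented.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $k$ is algebraically closed. Suppose $\beta_1(\omega)\le3$. Then $\omega$ is minimally presented by a $3\times3$ matrix $A$ whose entries are forms of a single degree. One has $\Fitt_1(\omega)=I_2(A)$ and $\Fitt_2(\omega)=I_1(A)$.

(i): The nine entries of $\adj(A)$ span a $k$-vector space of dimension at most seven. Hence the matrices $\Phi\in\Mat_3(k)$ with $\tr(\Phi\adj(A))=0$ form a space of dimension at least two. The determinant has a nontrivial zero $\Phi$ on this space.

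For $U,V\in\mathrm{GL}_3(k)$, replacing $A$ by $UAV$ replaces $\Phi$ by $U\Phi V$, up to a nonzero scalar. We may therefore assume that the third row and the third column of $\Phi$ are zero. The entries of the leading $2\times2$ block of $\adj(A)$ are, up to sign, the minors through $a_{33}$. So these minors are linearly dependent over $k$, contrary to Theorem \ref{three}(ii).

(ii): The entries of $A$ span a $k$-vector space of dimension at most four. The equation $u^{\mathsf T}Av=0$ for $(u,v)\in\mathbb P^2\times\mathbb P^2$ therefore amounts to at most four hyperplane conditions in the Segre embedding. As $\mathbb P^2\times\mathbb P^2$ has dimension four, there is a solution. Extending $u$ and $v$ to bases gives a presentation matrix with a zero entry, contrary to Theorem \ref{three}(i).

(iii): Reduce modulo a linear system of parameters. The quotient has at most four independent linear forms, so case (ii) applies to it.
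\end{proof}

\section{The Remaining Problem}\label{remains}

Passing from canonical modules to arbitrary modules with square presentations loses nothing. The proof below uses the trivial extension, as in Reiten's work on canonical modules \cite{Re}.

\begin{proposition}\label{equivalent}
For each $r\ge2$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a Cohen--Macaulay local ring whose canonical module is minimally presented by an $r\times r$ matrix.
\item There are an Artinian local ring $R$ and an $R$-module $M$, minimally presented by an $r\times r$ matrix, such that every endomorphism of $M$ is multiplication by an element of $R$ and $M$ is faithful.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i)$\Rightarrow$(ii), reduce modulo a parameter ideal and take $M$ to be the canonical module.

Assume (ii). Let $\omega_R$ be the injective hull of the residue field, put $M^\vee=\Hom_R(M,\omega_R)$, and let $T=R\ltimes M^\vee$. This is an Artinian local ring with canonical module
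\[
\omega_T=\Hom_R(T,\omega_R)\cong\omega_R\oplus M .
\]
The inclusion of $M$ induces a $T$-linear map
\[
T\otimes_RM=M\oplus(M^\vee\otimes_RM)\longrightarrow\omega_T .
\]
It is the identity on $M$, and on the other summand it is the evaluation map $M^\vee\otimes_RM\to\omega_R$. Evaluation is the Matlis dual of the homothety $R\to\End_R(M)$, which is bijective by hypothesis. Thus $\omega_T\cong T\otimes_RM$, and the matrix that minimally presents $M$ over $R$ minimally presents $\omega_T$ over $T$.
\end{proof}

A positive answer to the following would therefore settle the question of Jorgensen and Leuschke. Theorem \ref{main} answers it for movable matrices. We do not know the answer for an arbitrary $3\times3$ matrix.

\begin{Question}
Let $R$ be an Artinian local ring and $M$ a noncyclic module presented by a square matrix of determinant zero. Is $\ell(\End_R(M))>\ell(R)$?
\end{Question}

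\end{document}
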